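\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The least semimartingale between two optional barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study backward equations kept between two optional barriers by a signal in
the generator, which may rise only on the lower barrier and fall only on the
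upper one. With no assumption on the barriers other than Mokobodzki's
condition, we prove existence and uniqueness on any finite horizon. It follows
that, among the semimartingales between the barriers with given end values, one
has a drift which is smallest in convex order. We compute the law of this drift
from the barriers, and we obtain the analogous result for martingales.
\end{abstract}

\section{Introduction}

This paper concerns the set $\XX$ of semimartingales which lie between two
optional processes $L\le U$ and end at a given value $\xi$. We show that $\XX$
has a least element in a strong sense. We find it by solving a backward
stochastic differential equation (BSDE) in which the reflection is transferred
to a parameter of the generator.

The requirement $\XX\ne\emptyset$ is Mokobodzki's condition. It was used for
Dynkin games by Bismut \cite{Bi}, and for the doubly reflected equation
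\begin{equation}\label{eq.rbsde}
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr+R_T-R_t-\int_t^TZ_r\,dB_r,\qquad L\le Y\le U,
\end{equation}
by Cvitani\'c and Karatzas \cite{CK}. Equation \eqref{eq.rbsde} with optional
barriers was solved by Grigorova, Imkeller, Ouknine and Quenez \cite{GIOQ}, by
Klimsiak, Rzymowski and S\l omi\'nski \cite{KRS} for $\LL^p$ data, and by
Klimsiak and Rzymowski \cite{KR} on a general filtered space. These results take
an element of $\XX$ as given and produce another one, whose drift may be
singular even when $\XX$ contains It\^o processes. Pham and Zhang \cite{PZ}
estimated its size, up to constants, in terms of the barriers. We ask how
regular an element of $\XX$ can be, and whether one element is best for all
criteria at once.

Without randomness the answer is the taut string, which minimizes
$\int\varphi(y')\,dt$ between two curves for every convex $\varphi$ (see
\cite{LS}, and \cite{KSS} for finite graphs). The taut string between random
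curves is not adapted. To our knowledge, adapted counterparts in continuous time
have been obtained only for one barrier. Bank and El Karoui \cite{BE}
represented an optional process by means of the running supremum of a signal
(see also \cite{BB}). El Karoui and Meziou \cite{EM} proved, under
quasi-left-continuity, that among the martingales with a given initial value
which dominate a floor, one is smallest in convex order. Ma and Wang \cite{MW}
allowed the generator in the problem of \cite{BE} to depend on $Y$, and solved
the resulting equation on short time intervals. Grigorova and Li \cite{GL}
treated $g$-expectations in discrete time.

We consider the two-barrier equation
\begin{equation}\label{eq.main}
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r,\ell_r)\,dA_r+R_T-R_t-(M_T-M_t),\qquad L\le Y\le U.
\end{equation}
Here $A$ is a given increasing process, $M$ is a martingale, and $f$ increases
in its last argument. The signal $\ell$ takes values in an interval $[a,b]$. It
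may increase only when $Y=L$ and decrease only when $Y=U$. The process $R$ acts
only when $\ell$ has reached an end of its range. If the barriers touch, $\ell$
may have infinite variation, and the contact sets no longer determine the
solution (Remark \ref{rem.ex}). We therefore express the minimality condition as
\begin{equation}\label{eq.vi}
(Y-X)\,d\psi(\ell)\le0\quad\text{for all $X\in\XX$ and all continuous nondecreasing $\psi$},
\end{equation}
the left-hand side being defined by integration by parts.

In Section \ref{sec3} we prove that \eqref{eq.main}, \eqref{eq.vi} has exactly
one solution (Theorem \ref{th.main}). The barriers need not be separated or
semicontinuous, and there is no smallness condition. If $Y^k$ solves the usual
doubly reflected BSDE with the parameter frozen at $k$, then, informally,
\[
\ell_t=\sup\{k:\text{ the last barrier touched by $Y^k$ up to time $t$ was }L\}.
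\]
Moreover, $R=0$ as soon as some control keeps the nonreflected equation between
the barriers. The generator is Lipschitz continuous in $(y,z)$, so the monotone
generators of \cite{KRS} are not covered. The filtration is arbitrary if $f$
does not depend on $z$. Otherwise it is Brownian and $[a,b]$ is bounded.

In Section \ref{sec4} we take $f=k$. We show that $Y$ minimizes over $\XX$ all
functionals $E\int\varphi(\text{drift})\,dA$, with $\varphi$ convex and minimal
at zero, and with $\varphi$ any convex function if $L_0=U_0$ (Theorem
\ref{th.least}). The law of the least drift is given by
\[
E\int_0^T(\ell-k)^+dA+ER^+_T
=\sup E\sum_i\big(L_{\sigma_i}-U_{\tau_i}-k(A_{\tau_i}-A_{\sigma_i})\big),\qquad k\ge0,
\]
where $\sigma_1\le\tau_1\le\sigma_2\le\dots$ are stopping times, and by the
symmetric formula for $k\le0$. This yields exact criteria for $\XX$ to contain a
process with absolutely continuous, $\LL^q$ or bounded drift. It also yields a
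least martingale between two arbitrary optional barriers, and it identifies the
optimal position in reversible investment with optional prices.

The idea of solving one stopping problem for each level $k$ is taken from
\cite{BE}. For two-sided singular control, level-by-level links with Dynkin
games and switching problems are due to Boetius \cite{Bo} and Guo and Tomecek
\cite{GT}; see also \cite{HJ}. Rules which change only when a constraint binds
are familiar from contract theory \cite{TW}. Our main tool, Lemma
\ref{lem.key}, is a one-sided form of the Az\'ema--Yor balayage formula
\cite[Section VI.4]{RY}. It allows us to glue the processes $Y^k$ along a signal
which switches infinitely often.

\section{Preliminaries}

\subsection{Notation and hypotheses}

Let $(\Omega,\FF,(\FF_t)_{t\le T},P)$ satisfy the usual conditions. We treat two
cases together.
\begin{enumerate}[(I)]
\item $p=1$ and the filtration is arbitrary.
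\item $p>1$ and the filtration is generated by a $d$-dimensional Brownian motion $B$.
\end{enumerate}
$\VV^p$ is the space of predictable finite variation processes $V$ with $V_0=0$
and total variation $|V|_T\in\LL^p$. Their paths need not be right-continuous.
We write $\Delta^+V_t=V_{t+}-V_t$ and $V^*_t=V_t-\sum_{s<t}\Delta^+V_s$, and
denote the Jordan parts by $V^\pm$. $\QQ^p$ is the space of processes
$X=X_0-V+M$, where $X_0\in\LL^p(\FF_0)$, $V\in\VV^p$, and $M$ is a c\`adl\`ag
martingale with $M_0=0$, $M_T\in\LL^p$. We call $V$, or $dV$, the \emph{drift}
of $X$. In case (II) we write $M=\int Z^X\,dB$. In case (I) we put $Z^X=0$.

As in the theory of split stopping times \cite{EK}, we double the time axis. Let
$\TT=\{t^-,t:t\in[0,T]\}$, ordered so that $s<t^-<t$ whenever $s<t$ are real. A
subset of $\TT$ is \emph{left-closed} if it contains $t^-$ whenever it contains
points whose times increase strictly to $t$. If such a set meets $[0^-,x]$, it
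has a last point there. For $X\in\QQ^p$ we set $X_{t^-}=X_{t-}$ and
$X_{0^-}=X_0$. For $V\in\VV^p$ we regard $dV$ as a measure on $\TT$, equal to
$dV^*$ on the points $t^-$ and with mass $\Delta^+V_t$ at $t$.

A process $H$ indexed by $\TT$ is a \emph{split process} if $(H_{t^-})$ is
predictable, $(H_t)$ is optional, and $\{H_{t^-}\ne H_t\}$ is thin, i.e.\ a
countable union of graphs of stopping times. Here $H_{t^-}$ need not be a left
limit. For a bounded split process $H$ and $X\in\QQ^p$ we define
\begin{align*}
\int_0^tH\,dX&=\int_{(0,t]}H_{s^-}\,d(M-V^*)_s-\sum_{s<t}H_s\Delta^+V_s,\\
\int_0^tX\,dH&=H_tX_t-H_{0^-}X_0-\int_0^tH\,dX .
\end{align*}
We write $X\,dH\le0$ if the latter process is nonpositive and nonincreasing. The
relations $X\,dH\ge0$ and $X\,dH=0$ are understood accordingly.

The data are an interval $K=[a,b]\subset[-\infty,\infty]$ with $a<b$, a number
$k_0\in K\cap\R$, a c\`adl\`ag predictable nondecreasing process $A$ with
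$A_0=0$, and optional barriers $L,U$ with values in $[-\infty,\infty]$ and
$L_T=U_T=\xi$. In case (II), $K$ is bounded and the barriers are real-valued.
For $t>0$ we set $L_{t^-}=\limsup_{s\uparrow t}L_s$ and
$U_{t^-}=\liminf_{s\uparrow t}U_s$. These processes are predictable
\cite[IV.90]{DM}. The following hypotheses are in force throughout.
\begin{enumerate}[(H1)]
\item For $k\in K\cap\R$, $f(\cdot,y,z,k)$ is a real predictable process and
$\int_0^T|f(t,0,0,k)|\,dA_t\in\LL^p$.
\item $|f(t,y,z,k)-f(t,y',z',k)|\le\lambda_t(|y-y'|+|z-z'|)$, where
$\lambda_t\,dA_t\le\lambda\,dt$ for a constant $\lambda$.
\item $f$ is continuous and strictly increasing in $k$. At an infinite end of
$K$ it is defined as the limit.
\item $\XX:=\{X\in\QQ^p:L\le X\le U\}$ is not empty.
\end{enumerate}
We abbreviate $f(t,X_{t-},Z^X_t,\kappa_{t^-})\,dA_t$ to $f(X,\kappa)\,dA$.

\subsection{A balayage inequality}

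Call a $\{0,1\}$-valued split process $h$ \emph{elementary} if there are
stopping times $0=\sigma_0\le\dots\le\sigma_{m+1}=\infty$ such that $h$ is
constant on each interval $[\sigma_j,\sigma_{j+1})$ of $\TT$. A \emph{split set}
is a set whose indicator is a split process.

\begin{lemma}\label{lem.el}
Let $\nu$ be a finite measure on the $\sigma$-field of split sets. Every
$\{0,1\}$-valued split process is a limit in $\nu$-measure of elementary ones.
\end{lemma}
\begin{proof}
The sets with elementary indicators form an algebra. The $\sigma$-field it
generates contains $\Lambda\times\TT$ for $\Lambda\in\FF_0$, and
$\{x>\sigma\}=\bigcup_n\{x\ge\sigma+1/n\}$ for every stopping time $\sigma$.
Hence it contains the doubled copy of every predictable set, and every graph
$\{x=\sigma\}$. A split set differs from a doubled predictable set by countably
many such graphs.
\end{proof}

\begin{lemma}\label{lem.key}
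Let $D\in\QQ^p$ and let $\theta$ be a $\{0,1\}$-valued split process. Assume
that for all $x<x'$ in $\TT$,
\begin{equation}\label{eq.lazy}
D>0\text{ on }(x,x']\ \Rightarrow\ \theta_{x'}\le\theta_x,\qquad
D<0\text{ on }(x,x']\ \Rightarrow\ \theta_{x'}\ge\theta_x .
\end{equation}
Then $D\,d\theta\le0$.
\end{lemma}
\begin{proof}
{\bf Step 1.} Put $S=\{0^-\}\cup\{\theta=1,D\le0\}\cup\{\theta=0,D\ge0\}$. If
$\theta_x=1$, let $g(x)$ be the last point in $[0^-,x]$ of the left-closed set
$\{0^-\}\cup\{D\le0\}$. If $\theta_x=0$, use $\{0^-\}\cup\{D\ge0\}$ instead. By
\eqref{eq.lazy}, $\theta$ is constant on $[g(x),x]$. Therefore $g(x)$ is the
last point of $S$ in $[0^-,x]$, and $\theta_{g(x)}=\theta_x$. The map $g$ is
jointly measurable in $(\omega,x)$.

{\bf Step 2.} Let $h$ be elementary, with value $i_j$ on
$[\sigma_j,\sigma_{j+1})$. Set
\[
S_j=S\cap\{\theta=h\}\cap[\sigma_j,\sigma_{j+1}),\qquad
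I_j=\{x:S_j\cap[0^-,x]\ne\emptyset\}.
\]
The time $\tau_j$ at which $S_j$ begins is a stopping time, and $I_j$ is a split
set. Let $\delta_j$ be $D_{\tau_j-}$, $D_{\tau_j}$ or $D_{\tau_j+}$ according as
$I_j$ begins with $\tau_j^-$, begins with $\tau_j$, or has no first point. Then
$\int_0^t\one_{I_j}dD=(D_t-\delta_j)\one_{I_j}(t)$. By the definition of $S$,
$\delta_j\le0$ if $i_j=1$, and $\delta_j\ge0$ if $i_j=0$.

Define $\theta^h_x=i_j$ for the largest $j$ with $x\in I_j$, and
$\theta^h_x=\theta_{0^-}$ if there is no such $j$. Then
$\theta^h=\theta_{0^-}+\sum_j\varepsilon_j\one_{I_j}$, where
$\varepsilon_j\in\{0,1\}$ if $i_j=1$ and $\varepsilon_j\in\{0,-1\}$ if $i_j=0$.
Hence $\int_0^tD\,d\theta^h=\sum_j\varepsilon_j\delta_j\one_{I_j}(t)$, and so
$D\,d\theta^h\le0$. Furthermore, by Step 1,
\begin{equation}\label{eq.agree}
\theta^h_x=\theta_x\quad\text{whenever }g(x)=0^-\text{ or }h_{g(x)}=\theta_{g(x)}.
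\end{equation}

{\bf Step 3.} Write $D=D_0-V+M$ and fix stopping times $\sigma\le\tau\le T$. Let
$\mu$ be the finite measure on $\Omega\times\TT$ obtained from $P$ and the sum of
$d|V|$, $d[M]$ (placed on the points $t^-$) and the unit masses at $\sigma$ and
$\tau$, divided by $1+|V|_T+[M]_T$. Let $\nu$ be the image of $\mu$ under
$(\omega,x)\mapsto(\omega,g(x))$. By Lemma \ref{lem.el} there are elementary
$h^n\to\theta$ in $\nu$-measure. By \eqref{eq.agree}, $\theta^{h^n}\to\theta$ in
$\mu$-measure. Consequently $\int_0^\cdot D\,d\theta^{h^n}$ converges in
probability at $\sigma$ and at $\tau$ to $N=\int_0^\cdot D\,d\theta$. Thus
$N_\tau\le N_\sigma\le0$. Since $N$ is optional, the section theorem completes
the proof.
\end{proof}

Applying the lemma to $-D$, we obtain Tanaka's inequality:
\begin{equation}\label{eq.tanaka}
\text{if $\theta=1$ on $\{D>0\}$ and $\theta=0$ on $\{D<0\}$, then }D\,d\theta\ge0.
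\end{equation}

\subsection{Nonreflected and reflected equations}

By (H2), if $X,X'\in\QQ^p$ and $f(X,\kappa)$ is finite $dA$-a.e., then
\[
(f(X,\kappa)-f(X',\kappa))\,dA=\big(\alpha(X-X')+\beta\cdot(Z^X-Z^{X'})\big)\,dt,
\qquad|\alpha|,|\beta|\le\lambda,
\]
with $\beta=0$ in case (I). Put
$\Gamma_t=\exp(\int_0^t(\alpha-\frac12|\beta|^2)\,ds+\int_0^t\beta\,dB)$. The
next lemma is the usual formula for linear BSDEs. It follows from the product
rule and localization, since $\sup_t\Gamma_t$ has all moments and is bounded in
case (I).

\begin{lemma}\label{lem.lin}
Let $G$ be optional with $G_T=0$, of class {\rm(D)} in case {\rm(I)} and with
$\sup_t|G_t|\in\LL^p$ in case {\rm(II)}. Assume that
$dG=-(\alpha G+\beta\cdot\zeta)\,dt-dW-dC+dN$, where $W\in\VV^p$, $C$ is optional
and nondecreasing, and $N$ is a local martingale, equal to $\int\zeta\,dB$ in
case {\rm(II)}. Then
$\Gamma_\sigma G_\sigma=E(\int_\sigma^T\Gamma\,d(W+C)\,|\,\FF_\sigma)$ for every
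stopping time $\sigma$. In particular, $G\ge0$ if $dW\ge0$.
\end{lemma}

\begin{lemma}\label{lem.dual}
Let $X,X'\in\XX$ have drifts $f(X,\kappa)\,dA+dR$ and $dV'$, with $R\in\VV^p$.
Let $H$ be a bounded split process such that $H_{0^-}=0$ and $(X-X')\,dH\le0$.
Then
\[
E\int_0^T\Gamma H\,\big(f(X',\kappa)\,dA+dR-dV'\big)\le0,
\]
with equality if $(X-X')\,dH=0$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem.lin} to $G=H(X-X')$ and $C=-\int_0^\cdot(X-X')\,dH$ at
$\sigma=0$, and note that $G_0=-C_0\le0$.
\end{proof}

We also use the standard theory of Lipschitz BSDEs. If
$\int_0^T|f(0,\kappa)|\,dA\in\LL^p$ and $R\in\VV^p$, there is a unique
$S\in\QQ^p$ with $S_T=\xi$ and drift $f(S,\kappa)\,dA+dR$. We denote it by
$S(\kappa,R)$. If
$\int_0^T|f(S,\kappa^n)-f(S,\kappa)|\,dA+|R^n-R|_T\to0$ in $\LL^p$, then the
initial values, the drifts (in variation) and the martingale parts of
$S^n=S(\kappa^n,R^n)$ converge in $\LL^p$. Consequently $S^n\to S$ and
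$\int H\,dS^n\to\int H\,dS$ uniformly in probability, for every bounded split
process $H$.

\begin{proposition}\label{prop.rb}
For each $k\in K\cap\R$ there is a unique $Y^k\in\XX$ with drift
$f(Y^k,k)\,dA+dR^k$, where $R^k\in\VV^p$, $dR^{k,+}$ is carried by
$\{Y^k=L\}\subset\TT$, and $dR^{k,-}$ is carried by $\{Y^k=U\}$. Uniqueness also
holds if $k$ is replaced by a process. If $k\le k'$, then $Y^k\le Y^{k'}$ and
$dR^k\ge dR^{k'}$.
\end{proposition}
\begin{proof}
Let $D=Y^k-Y^{k'}$. On $\{D>0\}$ we have $Y^k>L$ and $Y^{k'}<U$, so
$dR^k\le0\le dR^{k'}$. By \eqref{eq.tanaka} and Lemma \ref{lem.lin} applied to
$-D^+$, we get $D\le0$. This argument applies to processes in place of $k,k'$
and gives uniqueness. On $\{D<0\}$ we have $dR^k\ge0\ge dR^{k'}$. By
\eqref{eq.tanaka} for $-D$, the process $-\int\one_{\{D=0\}}dD$ is
nondecreasing. Hence on $\{D=0\}$ the drift of $D$ is nonnegative and $Z^D=0$
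$dt$-a.e. By (H3), $dR^k\ge dR^{k'}$ there as well.

In case (II), existence is a special case of the theorem for $p>1$ in
\cite[Section 3]{KRS}. It gives a solution in $\QQ^p$ for a Lipschitz generator
with an additional term $dV$, $V\in\VV^p$, and optional barriers enclosing an
element of $\QQ^p$. We take $dV=f(0,k)\,dA$.

Case (I) is essentially contained in \cite{KR}. We recall Bismut's argument,
since our barriers may be infinite. If $H$ is optional, bounded above by a
martingale, and $H_T\in\LL^1$, then its Snell envelope $\mathcal S(H)$ belongs to
$\QQ^1$, and its drift is a nonnegative measure carried by
$\{\mathcal S(H)=H\}$, where $H_{t^-}=\limsup_{s\uparrow t}H_s$
\cite[Chapter II]{EK}. Suppose first that the generator term is a given
$F\in\VV^1$. Let $\Pi\in\QQ^1$ have drift $F$ and terminal value $\xi$. For
$X\in\XX$, write $X-\Pi=\Pi^1-\Pi^2$, where $\Pi^1,\Pi^2\in\QQ^1$ have
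nondecreasing drifts and vanish at $T$. Starting from zero, iterate the system
\[
S^1=\mathcal S(S^2+L-\Pi),\qquad S^2=\mathcal S(S^1+\Pi-U).
\]
The iterates increase and are bounded by $(\Pi^1,\Pi^2)$. Their limit solves the
system, and $\Pi+S^1-S^2$ is the required process. By \eqref{eq.tanaka}, the
solutions for $F$ and $F'$ differ at time $t$ by at most
$E(\int_t^Td|F-F'|\,|\,\FF_t)$. A contraction argument in $\LL^1(dt\otimes P)$
with an exponential weight now gives the general case.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec3}

\subsection{Definition of a solution and uniqueness}

\begin{definition}\label{def.sol}
A triple $(Y,\ell,R)$ is a solution of \eqref{eq.main} if
\begin{enumerate}[(a)]
\item $\ell$ is a $K$-valued split process with $\ell_{0^-}=k_0$, $R\in\VV^p$,
and $Y\in\XX$ has drift $f(Y,\ell)\,dA+dR$,
\item $(Y-X)\,d\psi(\ell)\le0$ for every $X\in\XX$ and every continuous
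nondecreasing $\psi:K\to\R$,
\item $dR^+$ is carried by $\{\ell=b,Y=L\}$, and $dR^-$ by $\{\ell=a,Y=U\}$.
\end{enumerate}
\end{definition}

\begin{remark}
If $\ell$ is c\`adl\`ag of finite variation and $\ell_{t^-}=\ell_{t-}$, the
integral in (b) is a Stieltjes integral. Then (b) follows from the Skorokhod
conditions $\int(Y-L)\,d\ell^+=\int(U-Y)\,d\ell^-=0$. Conversely, take
$X=Y-\varepsilon\one_{[\sigma,\tau)}$ in (b), where $\sigma$ is rational and
$\tau$ is the first time from $\sigma$ on at which $Y-L<\varepsilon$. This shows
that $\ell$ is nonincreasing on every open interval on which $Y-L$ is bounded
away from zero. The same holds for $-\ell$ and $U-Y$.
\end{remark}

\begin{proposition}\label{prop.un}
If $(Y,\ell,R)$ and $(Y',\ell',R')$ are solutions, then $Y=Y'$, $R=R'$, and
$\ell=\ell'$ $dP\otimes dA$-a.e.
\end{proposition}
\begin{proof}
Let $\psi$ be strictly increasing and $H=\psi(\ell)-\psi(\ell')$. Adding
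condition (b) for the two solutions, we get $(Y-Y')\,dH\le0$. By Lemma
\ref{lem.dual},
\[
E\int_0^T\Gamma H\big((f(Y',\ell)-f(Y',\ell'))\,dA+dR-dR'\big)\le0.
\]
By (c), $H\,dR\ge0\ge H\,dR'$. By (H3), $H(f(Y',\ell)-f(Y',\ell'))>0$ wherever
$\ell\ne\ell'$. Hence $\ell=\ell'$ $dP\otimes dA$-a.e. Now $Y$ and $Y'$ solve the
same reflected BSDE, and Proposition \ref{prop.rb} applies.
\end{proof}

\subsection{Construction of the signal}

Let $Q$ consist of the rational points and the finite ends of $K$. Let $J$ be
the thin set of times $t<T$ at which $\Delta^+R^k_t\ne0$ for some $k\in Q$. Let
$r^k$ be predictable densities of the measures $dR^{k,*}$, $k\in Q$, with respect
to a common predictable increasing process. Put
\[
\chi^k_{t^-}=\one_{\{\sup_{j\in Q,\,j\ge k}r^j_t>0\}},\qquad
\chi^k_t=\one_{\{\Delta^+R^k_t>0\}}.
\]
By Proposition \ref{prop.rb}, $\chi^k$ is nonincreasing in $k$. It equals $1$
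$dR^{k,+}$-a.e.\ and $0$ $dR^{k,-}$-a.e.

A \emph{$k$-contact} is a point $x=t^-$ with $t>0$, or $x=t\in J$, such that
$Y^k_x=L_x$ or $Y^k_x=U_x$. Its \emph{sign} is $1$ if $Y^k_x=L_x<U_x$, is $0$ if
$L_x<U_x=Y^k_x$, and is $\chi^k_x$ if $L_x=U_x$. The set of $k$-contacts is
left-closed. Let $\theta^k_x$ be the sign of the last $k$-contact in $[0^-,x]$,
and $\theta^k_x=\one_{\{k<k_0\}}$ if there is none. We define
\begin{equation}\label{eq.signal}
\ell_x=a\vee\sup\{k\in Q:\theta^k_x=1\},\qquad x\in\TT.
\end{equation}

\begin{lemma}\label{lem.relay}
For every $k\in Q$, $\theta^k$ is a split process, and
\begin{enumerate}[\rm(i)]
\item $\theta^k\ge\theta^{k'}$ if $k<k'$,
\item $\theta^k=1$ $dR^{k,+}$-a.e.\ and $\theta^k=0$ $dR^{k,-}$-a.e.,
\item $(Y^k-X)\,d\theta^k\le0$ for every $X\in\XX$.
\end{enumerate}
\end{lemma}
\begin{proof}
The time of the last contact up to $t$ is $\FF_t$-measurable, so $(\theta^k_t)$
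is adapted. On the predictable set where $t^-$ is a contact, $\theta^k_{t^-}$ is
the sign, which is predictable. Elsewhere it is the left limit of $\theta^k$
along the rationals. Thus $(\theta^k_{t^-})$ is predictable. It differs from
$\theta^k_t$ only at contacts $t\in J$, so $\theta^k$ is a split process.

(i) Let $\theta^{k'}_x=1$, and let $g$ be the last $k'$-contact in $[0^-,x]$.
Since $L\le Y^k\le Y^{k'}$ and $\chi^k\ge\chi^{k'}$, the point $g$ is a
$k$-contact of sign $1$. At a $k$-contact in $(g,x]$ we have $Y^k<U$, since
otherwise it would be a $k'$-contact. So its sign is $1$, and $\theta^k_x=1$. If
there is no $k'$-contact in $[0^-,x]$, then $k<k'<k_0$, and the same argument
applies with $g=0^-$.

(ii) The measure $dR^{k,+}$ is carried by $k$-contacts with $Y^k=L$ and
$\chi^k=1$, and these have sign $1$. The case of $dR^{k,-}$ is symmetric.

(iii) If $\theta^k_x=0$ and $\theta^k_{x'}=1$ for some $x<x'$, then $(x,x']$
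contains a contact of sign $1$, at which $Y^k=L\le X$. Together with the
symmetric statement, this is \eqref{eq.lazy} for $D=Y^k-X$.
\end{proof}

It follows that $\ell$ is a split process with $\ell_{0^-}=k_0$, that
$\ell\ge k$ on $\{\theta^k=1\}$, and that $\ell\le k$ on $\{\theta^k=0\}$.

\subsection{Existence of solutions}

For $c<d$ in $Q$ we set
\[
\ell^{c,d}=c\vee(\ell\wedge d),\qquad R^{c,d}=R^{d,+}-R^{c,-},\qquad
Y^{c,d}=S(\ell^{c,d},R^{c,d}).
\]
The process $Y^{c,d}$ is defined by a nonreflected equation. The main step is to
show that it stays between the barriers.

\begin{lemma}\label{lem.glue}
We have $Y^c\le Y^{c,d}\le Y^d$, and $(Y^{c,d}-Y^k)\,d\theta^k=0$ for every
$k\in Q\cap(c,d)$.
\end{lemma}
\begin{proof}
{\bf Step 1.} We compare $Y^{c,d}$ with two glued processes. Take a partition
$c=q_0<\dots<q_n=d$ by points of $Q$. Write $\theta^{(i)}=\theta^{q_i}$ and
$D^i=Y^{q_i}-Y^{q_{i-1}}$. Define
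\[
\underline\kappa=c\vee\max\{q_i:\theta^{(i)}=1\},\qquad
\overline\kappa=d\wedge\min\{q_i:\theta^{(i)}=0\}.
\]
By Lemma \ref{lem.relay}(i), $\underline\kappa\le\ell^{c,d}\le\overline\kappa$,
and $\overline\kappa-\underline\kappa$ does not exceed the mesh. The processes
$\underline Y_x=Y^{\underline\kappa_x}_x$ and
$\overline Y_x=Y^{\overline\kappa_x}_x$ satisfy
\[
\underline Y=Y^c+\sum_{i=1}^n\theta^{(i)}D^i,\qquad
\overline Y=Y^d-\sum_{i=1}^n(1-\theta^{(i-1)})D^i .
\]
By Lemma \ref{lem.relay}(iii), $D^i\,d\theta^{(i)}\le0$. Hence, for some
nondecreasing optional process $C$,
\[
d\underline Y=\sum_{i=0}^n\one_{\{\underline\kappa=q_i\}}\,dY^{q_i}-dC .
\]
We claim that
\begin{equation}\label{eq.push}
\one_{\{\underline\kappa=q_i\}}\,dR^{q_i}\ge\one_{\{\underline\kappa=q_i\}}\,dR^{c,d}.
\end{equation}
This follows from Lemma \ref{lem.relay}(i),(ii). For $0<i<n$ the left-hand side
is nonnegative and the right-hand side is zero. For $i=n$ both sides equal
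$dR^{d,+}$. For $i=0$ the right-hand side equals $-dR^{c,-}$.

Let $\underline S=S(\underline\kappa,R^{c,d})$. By \eqref{eq.push} and Lemma
\ref{lem.lin}, $\underline Y_t\ge\underline S_t$ for $t\in[0,T]$. To extend this
to the points $t^-$, let $\sigma$ be a predictable time and
$q=\underline\kappa_{\sigma^-}$, which is $\FF_{\sigma-}$-measurable. By
\eqref{eq.lazy}, $(\theta^{(i)}_\sigma-\theta^{(i)}_{\sigma^-})D^i_\sigma\le0$, so
$Y^q_\sigma\ge\underline Y_\sigma\ge\underline S_\sigma$. This settles the point
$0^-$. For $\sigma>0$, recall that $f$ does not depend on $(y,z)$ at the atoms of
$A$. Therefore, by \eqref{eq.push},
\[
\underline Y_{\sigma^-}=E(Y^q_\sigma|\FF_{\sigma-})
+f(\sigma,0,0,q)(A_\sigma-A_{\sigma-})+R^q_\sigma-R^q_{\sigma-}\ge\underline S_{\sigma-}.
\]
By the predictable section theorem, $\underline Y\ge\underline S$ on $\TT$.

Symmetrically, $D^i\,d(1-\theta^{(i-1)})\le0$ gives
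$\overline Y\le\overline S:=S(\overline\kappa,R^{c,d})$. Thus
\[
\underline S\le\underline Y\le\overline Y\le\overline S\quad\text{on }\TT.
\]
As the mesh tends to zero, both outer terms converge to $Y^{c,d}$, by (H1)--(H3)
and dominated convergence. Hence $\underline Y\to Y^{c,d}$ uniformly on $\TT$ in
probability. In particular, $Y^c\le Y^{c,d}\le Y^d$.

{\bf Step 2.} We prove the second assertion. Put $D=Y^{c,d}-Y^k$ and use
partitions containing $k$. The process $\underline\kappa$ associated with $[k,d]$
is the maximum of $k$ and the one associated with $[c,d]$. By Step 1, on $\TT$ we
have
\[
D\ge0\text{ on }\{\theta^k=1\},\qquad D\le0\text{ on }\{\theta^k=0\},\qquad
\theta^kD=Y^{k,d}-Y^k=:G.
\]
By \eqref{eq.tanaka}, the process
\[
\Lambda=\int_0^\cdot D\,d\theta^k=G-G_0-\int_0^\cdot\theta^k\,dD
\]
is nondecreasing. In case (II) this forces $Z^G=\theta^kZ^D$. By Lemma
\ref{lem.relay}(i),(ii), the drift of $G$ is therefore
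\[
\theta^k\big(f(Y^{c,d},\ell^{c,d})-f(Y^k,k)\big)\,dA+dR^{d,+}-dR^{k,+},
\]
which is $\theta^k$ times the drift of $D$. So $\Lambda$ is a nondecreasing local
martingale with $\Lambda_0=0$, and hence $\Lambda=0$.
\end{proof}

\begin{theorem}\label{th.main}
Assume {\rm(H1)--(H4)}. Then \eqref{eq.main} has a solution $(Y,\ell,R)$, unique
in the sense of Proposition \ref{prop.un}. The signal is given by
\eqref{eq.signal}, and
\[
R^+=\lim_{k\uparrow b}R^{k,+},\qquad R^-=\lim_{k\downarrow a}R^{k,-},
\]
where a limit at a finite end of $K$ is to be read as the value at that end.
Moreover, $R=0$ if and only if some $X\in\XX$ has drift $f(X,\kappa)\,dA$ for a
$K$-valued split process $\kappa$.
\end{theorem}
\begin{proof}
{\bf Step 1.} We define $Y$. Choose $c_n\downarrow a$ and $d_n\uparrow b$ in $Q$,
each sequence being constant if its limit is finite. By Proposition
\ref{prop.rb}, the measures $dR^{d_n,+}$ and $dR^{c_n,-}$ decrease. Their limits
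$dR^+$ and $dR^-$ are carried by $\{\ell=b\}$ and $\{\ell=a\}$, by Lemma
\ref{lem.relay}(ii).

Suppose that $b=\infty$, so that we are in case (I), and fix $k\in Q$ with
$k>k_0$. For large $n$, Lemma \ref{lem.glue} and Lemma \ref{lem.dual} with
$H=\theta^k$ give
\[
E\int_0^T\Gamma\Big(\big(f(Y^k,\ell^{c_n,d_n})-f(Y^k,k)\big)^+dA+dR^{d_n,+}\Big)
=E\int_0^T\Gamma\,dR^{k,+}.
\]
Here $e^{-\lambda T}\le\Gamma\le e^{\lambda T}$. By monotone convergence and
(H2), $E\int_0^Tf(0,\ell)^+dA<\infty$. If $a=-\infty$, we argue in the same way
with $k<k_0$ and $H=\theta^k-1$. Thus $\int_0^T|f(0,\ell)|\,dA\in\LL^p$ in all
cases. Set $R=R^+-R^-$ and $Y=S(\ell,R)$. By dominated convergence,
$Y^{c_n,d_n}\to Y$ in the sense described before Proposition \ref{prop.rb}.

{\bf Step 2.} We check Definition \ref{def.sol}. By Lemma \ref{lem.glue},
$L\le Y\le U$, so (a) holds. For $dR^+$-a.e.\ point and all $n$ we have
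$Y^{c_n,d_n}\le Y^{d_n}=L$, so $Y=L$ there. The same argument applies to $dR^-$,
which gives (c).

For $k\in Q\cap(a,b)$, passing to the limit in Lemma \ref{lem.glue} yields
$(Y-Y^k)\,d\theta^k=0$. By Lemma \ref{lem.relay}(iii), it follows that
$(Y-X)\,d\theta^k\le0$ for every $X\in\XX$. Finally, $\psi(\ell)$ is a uniform
limit of finite sums $\psi(a)+\sum_i\gamma_i\theta^{q_i}$ with $\gamma_i\ge0$ and
$q_i\in Q\cap(a,b)$. This proves (b).

{\bf Step 3.} We prove the last assertion. If $R=0$, take $X=Y$. Conversely, let
$X$ have drift $f(X,\kappa)\,dA$. Since $R$ does not depend on $k_0$, we may
assume that $k_0<b$. Apply Lemma \ref{lem.dual} with $H=\psi(\ell)$, where
$\psi(k_0)=0$, and let $\psi$ tend boundedly to $\one_{\{b\}}$. We get
\[
E\int_0^T\Gamma\one_{\{\ell=b\}}\big((f(X,b)-f(X,\kappa))\,dA+dR^+\big)\le0,
\]
so $R^+=0$. In the same way, $R^-=0$.
\end{proof}

If $U=\infty$ on $[0,T)$, every contact has sign $1$. Then \eqref{eq.signal} is a
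running supremum, as in \cite{BE}.

\begin{remark}\label{rem.ex}
Condition (b) cannot be replaced by a condition on the contact sets. Let $B$ be
a real Brownian motion, $A_t=t$, $f=k$, $K=[-\infty,\infty]$ and $k_0=\xi=0$. The
process $\tilde Y_t=E(\int_t^T\operatorname{sgn}B_s\,ds\,|\,\FF_t)$ satisfies
$|\tilde Y|\le c|B|$ for a constant $c$. On $[0,T)$ consider the barriers
$\pm2c|B|$ and the barriers $\tilde Y\pm B^2$. In both cases $\tilde Y$ touches
the barriers exactly at the zeros of $B$, and $\operatorname{sgn}B$ is constant
between these zeros.

For the first pair the solution is $(0,0,0)$. For the second pair it is
$(\tilde Y,\operatorname{sgn}B,0)$. To see this, approximate $\one_{\{B>0\}}$ by
the process which is switched on when $B=\varepsilon$ and off when $B=0$. The
expected number of switches is $O(1/\varepsilon)$, and
$|\tilde Y-X|\le\varepsilon^2$ at each of them, for every $X\in\XX$. Hence
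$(\tilde Y-X)\,d\one_{\{B>0\}}=0$, and likewise for $\one_{\{B<0\}}$.
\end{remark}

\section{The least semimartingale}\label{sec4}

In this section we work in case (I), and $f=f(t,k)$ does not depend on $(y,z)$.
For $k\in K\cap\R$ let $F^k=\int_0^\cdot f(t,k)\,dA_t$ and
\begin{align*}
c_+(k)&=\sup E\sum_{i=1}^m\big(L_{\sigma_i}-U_{\tau_i}-F^k_{\tau_i}+F^k_{\sigma_i}\big),\\
c_-(k)&=\sup E\sum_{i=1}^m\big(L_{\tau_i}-U_{\sigma_i}+F^k_{\tau_i}-F^k_{\sigma_i}\big).
\end{align*}
The suprema are taken over all $m$ and all stopping times
$\sigma_1\le\tau_1\le\dots\le\sigma_m\le\tau_m\le T$. We denote by $V^X$ the
drift of $X\in\XX$, and by $(Y,\ell,R)$ the solution from Theorem \ref{th.main}.

\subsection{Minimality in convex order}

\begin{proposition}\label{prop.level}
For every $k\in K\cap\R$ we have $\min_{X\in\XX}E(V^X-F^k)^\pm_T=c_\pm(k)$. The
minimum with the sign $+$ is attained by $Y$ for all $k\in[k_0,b)$. The minimum
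with the sign $-$ is attained by $Y$ for all $k\in(a,k_0]$.
\end{proposition}
\begin{proof}
By symmetry, we consider only the sign $+$.

{\bf Step 1.} We compute the minimum. For $X\in\XX$ we have
$L_\sigma-U_\tau\le X_\sigma-X_\tau$, and the right-hand side has mean
$E(V^X_\tau-V^X_\sigma)$. Hence $c_+(k)\le E(V^X-F^k)^+_T$. Since
$V^{Y^k}-F^k=R^k$, it remains to show that $ER^{k,+}_T\le c_+(k)$.

For every stopping time $\rho\le T$ and every $\eta>0$ there is a stopping time
$\rho'\in[\rho,T]$ such that
\begin{equation}\label{eq.delay}
Y^k_{\rho'}-L_{\rho'}\le\eta,\qquad E(R^{k,+}_{\rho'}-R^{k,+}_\rho)\le\eta .
\end{equation}
Indeed, let $\delta$ be the d\'ebut of $\{Y^k-L\le\eta\}\cap[\rho,T]$, a set which
contains $T$. Then $R^{k,+}_\delta=R^{k,+}_\rho$. Where $\delta$ belongs to this
set, take $\rho'=\delta$. Elsewhere $\Delta^+R^{k,+}_\delta=0$. There we use the
section theorem to choose $\rho'$ in the set and, with probability close to one,
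close to $\delta$. The analogue of \eqref{eq.delay} holds for $U-Y^k$ and
$R^{k,-}$.

By Lemma \ref{lem.el}, for $\varepsilon>0$ there is
$h=\sum_{i\le m}\one_{[\sigma_i,\tau_i)}$ with
$E\int h\,dR^k\ge ER^{k,+}_T-\varepsilon$. Put $\tau'_0=0$. Successively, obtain
$\sigma'_i$ from $\sigma_i\vee\tau'_{i-1}$ by \eqref{eq.delay}, and $\tau'_i$
from $\tau_i\vee\sigma'_i$ by its analogue. Let
$h'=\sum_i\one_{[\sigma'_i,\tau'_i)}$. The set $\{h>h'\}$ is covered by the
intervals $[\sigma_i\vee\tau'_{i-1},\sigma'_i)$, and $\{h<h'\}$ by the intervals
$[\tau_i\vee\sigma'_i,\tau'_i)$. Therefore
\[
c_+(k)\ge E\int h'\,dR^k-2m\eta\ge E\int h\,dR^k-4m\eta .
\]
Let $\eta\to0$ and then $\varepsilon\to0$.

{\bf Step 2.} Let $k\in[k_0,b)$ and $X\in\XX$. Apply Lemma \ref{lem.dual}, where
now $\Gamma=1$, with $H=\psi(\ell)$ and $\psi(k_0)=0$. Letting $\psi$ tend
boundedly to $\one_{(k,b]}$, we get
\[
E\int\one_{\{\ell>k\}}\,d(V^Y-F^k)\le E\int\one_{\{\ell>k\}}\,d(V^X-F^k)\le E(V^X-F^k)^+_T .
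\]
By (H3) and Definition \ref{def.sol}(c), the measure $d(V^Y-F^k)$ is nonnegative
on $\{\ell>k\}$ and nonpositive elsewhere. So the left-hand side equals
\begin{equation}\label{eq.call}
E(V^Y-F^k)^+_T=E\int_0^T(f(t,\ell)-f(t,k))^+dA+ER^+_T. \qedhere
\end{equation}
\end{proof}

Now let $f(t,k)=k$, $K=[-\infty,\infty]$ and $k_0=0$. Hypotheses (H1)--(H4)
reduce to $EA_T<\infty$ and Mokobodzki's condition. For $X\in\XX$, let
$dV^X=w\,dA+dW$ be the Lebesgue decomposition. For a convex $\varphi:\R\to\R$ we
put, with the convention $0\cdot\infty=0$,
\[
\mathcal J_\varphi(X)=E\Big(\int_0^T\varphi(w)\,dA+\varphi'(\infty)W^+_T-\varphi'(-\infty)W^-_T\Big).
\]
For $X=Y$ we have $w=\ell$ and $W=R$, because $dR$ is carried by the $dA$-null
set $\{|\ell|=\infty\}$. If $\varphi$ is minimal at $0$, there are nonnegative
measures $\mu_+$ on $[0,\infty)$ and $\mu_-$ on $(-\infty,0]$ such that
\[
\varphi(v)=\varphi(0)+\int(v-k)^+\mu_+(dk)+\int(v-k)^-\mu_-(dk).
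\]

\begin{theorem}\label{th.least}
Assume that $EA_T<\infty$ and $\XX\ne\emptyset$. For every convex $\varphi$ which
is minimal at $0$,
\[
\mathcal J_\varphi(Y)=\min_{X\in\XX}\mathcal J_\varphi(X)
=\varphi(0)EA_T+\int c_+\,d\mu_++\int c_-\,d\mu_- .
\]
If $L_0=U_0$, then $Y$ minimizes $\mathcal J_\varphi$ for every convex $\varphi$.
If $\varphi$ is strictly convex and superlinear and the minimum is finite, then
$Y$ is the only minimizer.
\end{theorem}
\begin{proof}
We have $(V^X-kA)^\pm_T=\int_0^T(w-k)^\pm dA+W^\pm_T$. By Tonelli's theorem,
\[
\mathcal J_\varphi(X)=\varphi(0)EA_T+\int E(V^X-kA)^+_T\,\mu_+(dk)+\int E(V^X-kA)^-_T\,\mu_-(dk).
\]
By Proposition \ref{prop.level}, $Y$ minimizes each integrand, with the values
$c_\pm(k)$. If $L_0=U_0$, then $EV^X_T=E(L_0-\xi)$ does not depend on $X$. So we
may subtract a linear function from $\varphi$ and make it minimal at $0$.
Finally, for a superlinear $\varphi$, finiteness of $\mathcal J_\varphi(X)$ forces
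$W=0$. Strict convexity then determines $w$, and hence $X$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{th.least}, let $c(k)=c_+(k)+c_-(-k)$ for
$k\ge0$.
\begin{enumerate}[\rm(i)]
\item Some $X\in\XX$ has drift of the form $w\,dA$ if and only if $c(k)\to0$ as
$k\to\infty$.
\item Such an $X$ can be chosen with $|w|\le k$ if and only if $c(k)=0$.
\item For $q>1$, the infimum of $E\int_0^T|w|^q\,dA$ over such $X$ equals
$q(q-1)\int_0^\infty k^{q-2}c(k)\,dk$.
\end{enumerate}
In each case, if there is a process with the stated property, then $Y$ is one.
\end{corollary}
\begin{proof}
By Proposition \ref{prop.level},
\[
c(k)=E\int_0^T(|\ell|-k)^+dA+E|R|_T\le E\int_0^T(|w|-k)^+dA+E|W|_T
\]
for every $X\in\XX$. This gives (i) and (ii). For (iii), take $\varphi(v)=|v|^q$
in Theorem \ref{th.least}.
\end{proof}

In the next result the barriers need not agree at $T$. It extends the convex
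order theorem of \cite{EM} to two barriers and to an arbitrary filtration.

\begin{corollary}
Let $L\le U$ be optional processes on $[0,T]$ with $L_0=U_0$, and assume that some
c\`adl\`ag martingale lies between them. Then there is exactly one such martingale
$M^*$ with the property that $E\varphi(M^*_T)\le E\varphi(M_T)$ for every convex
$\varphi$ and every c\`adl\`ag martingale $M$ between $L$ and $U$. For all
$k\in\R$,
\[
E(M^*_T-k)^+=\sup E\sum_{i=1}^m(L_{\sigma_i}-U_{\tau_i}),
\]
where $\sigma_1\le\tau_1\le\dots\le\tau_m$ are stopping times with values in
$[0,T]\cup\{\infty\}$, and $L_\infty=U_\infty=k$.
\end{corollary}
\begin{proof}
Extend the horizon to $T+1$, with $\FF_t=\FF_T$ for $t\ge T$. Let $L=-\infty$ and
$U=\infty$ on $(T,T+1)$, and take $\xi=0$ and $A_t=\one_{\{t=T+1\}}$. The elements
of $\XX$ with $W=0$ correspond to the martingales $M$ between the barriers, and
$w_{T+1}=M_T$. By Theorem \ref{th.main}, $R=0$. Let $M^*$ be the restriction of
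$Y$ to $[0,T]$. Theorem \ref{th.least} gives its minimality, and Proposition
\ref{prop.level} gives the formula. Uniqueness follows by taking
$\varphi(v)=\sqrt{1+v^2}$.
\end{proof}

\subsection{Reversible investment with optional prices}

We return to a general $f(t,k)$, assume that $K$ is bounded, and put
$\Phi(t,k)=\int_{k_0}^kf(t,j)\,dj$. A \emph{strategy} is a $K$-valued adapted
c\`adl\`ag step process $\eta$ with a bounded number of jumps and
$\eta_{0-}=\eta_T=k_0$. We view $\eta-k_0$ as cumulative net sales, made at the
bid price $L$ and reversed at the ask price $U$. The payoff is
\[
\mathcal I(\eta)=E\Big(\sum_{t\le T}\big(L_t(\eta_t-\eta_{t-})^+-U_t(\eta_t-\eta_{t-})^-\big)
-\int_0^T\Phi(t,\eta_{t-})\,dA_t\Big).
\]
A representation of the value as an integral of switching values goes back to
\cite{GT}. Here the prices have no regularity and may coincide, so an optimal
strategy need not exist.

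\begin{corollary}
We have
$\sup_\eta\mathcal I(\eta)=\mathcal I^*:=\int_{k_0}^bc_+(k)\,dk+\int_a^{k_0}c_-(k)\,dk$,
and every maximizing sequence converges to $\ell$ in measure $dP\otimes dA$.
\end{corollary}
\begin{proof}
Regard $\eta$ as a split process, with $\eta_{t^-}=\eta_{t-}$. Since
$L\le Y\le U$, the mean proceeds from trading are at most
$E\sum_tY_t(\eta_t-\eta_{t-})=E\int(\eta-k_0)\,dV^Y$. Therefore
\begin{align*}
\mathcal I(\eta)&\le E\int_0^T\big((\eta-k_0)f(t,\ell)-\Phi(t,\eta)\big)\,dA+(b-k_0)ER^+_T+(k_0-a)ER^-_T\\
&=\mathcal I^*-E\int_0^T\int_{\ell}^{\eta}\big(f(t,j)-f(t,\ell)\big)\,dj\,dA .
\end{align*}
The equality follows by integrating \eqref{eq.call}, and its counterpart for the
sign $-$, with respect to $k$. The inner integral is positive unless
$\eta=\ell$. So it remains to show that $\sup\mathcal I\ge\mathcal I^*$.

Let $\delta=(b-k_0)/n$ and $\delta'=(k_0-a)/n$. For $1\le i\le n$, let $h_i$ and
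$h'_i$ be the indicators of unions of intervals $[\sigma_j,\tau_j)$ which are
nearly optimal for $c_+(k_0+i\delta)$ and $c_-(k_0-i\delta')$, respectively. Take
$\eta=k_0+\delta\sum_ih_i-\delta'\sum_ih'_i$. The function $x\mapsto Lx^+-Ux^-$ is
superadditive. Since $\Phi(t,\cdot)$ is convex and $\Phi(t,k_0)=0$,
\[
\Phi(t,\eta)\le\delta\sum_ih_if(t,k_0+i\delta)-\delta'\sum_ih'_if(t,k_0-i\delta').
\]
Hence
$\sup\mathcal I\ge\delta\sum_ic_+(k_0+i\delta)+\delta'\sum_ic_-(k_0-i\delta')$.
The functions $c_\pm$ are monotone, so the right-hand side tends to
$\mathcal I^*$ as $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P. Bank and D. Besslich, On a stochastic representation theorem for
Meyer-measurable processes, Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021).

\bibitem{BE} P. Bank and N. El Karoui, A stochastic representation theorem with
applications to optimization and obstacle problems, Ann. Probab. 32 (2004),
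1030--1067.

\bibitem{Bi} J.-M. Bismut, Sur un probl\`eme de Dynkin, Z. Wahrsch. Verw. Gebiete
39 (1977), 31--53.

\bibitem{Bo} F. Boetius, Bounded variation singular stochastic control and Dynkin
game, SIAM J. Control Optim. 44 (2005), 1289--1321.

\bibitem{CK} J. Cvitani\'c and I. Karatzas, Backward stochastic differential
equations with reflection and Dynkin games, Ann. Probab. 24 (1996), 2024--2056.

\bibitem{DM} C. Dellacherie and P.-A. Meyer, Probabilities and Potential,
North-Holland, Amsterdam, 1978.

\bibitem{EK} N. El Karoui, Les aspects probabilistes du contr\^ole stochastique,
Lecture Notes in Math. 876, Springer, Berlin, 1981, 73--238.

\bibitem{EM} N. El Karoui and A. Meziou, Max-Plus decomposition of
supermartingales and convex order. Application to American options and portfolio
insurance, Ann. Probab. 36 (2008), 647--697.

\bibitem{GIOQ} M. Grigorova, P. Imkeller, Y. Ouknine and M.-C. Quenez, Doubly
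reflected BSDEs and $\mathcal E^f$-Dynkin games: beyond the right-continuous case,
Electron. J. Probab. 23 (2018).

\bibitem{GL} M. Grigorova and H. Li, Stochastic representation under
$g$-expectation and applications: the discrete time case, arXiv:2201.07930.

\bibitem{GT} X. Guo and P. Tomecek, Connections between singular control and
optimal switching, SIAM J. Control Optim. 47 (2008), 421--443.

\bibitem{HJ} S. Hamad\`ene and M. Jeanblanc, On the starting and stopping problem:
application in reversible investments, Math. Oper. Res. 32 (2007), 182--192.

\bibitem{KSS} C. Kirisits, O. Scherzer and E. Setterqvist, Invariant
$\varphi$-minimal sets and total variation denoising on graphs, arXiv:1807.10514.

\bibitem{KR} T. Klimsiak and M. Rzymowski, Reflected BSDEs with two optional
barriers and monotone coefficient on general filtered space, Electron. J. Probab.
26 (2021).

\bibitem{KRS} T. Klimsiak, M. Rzymowski and L. S\l omi\'nski, Reflected backward
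stochastic differential equations with two optional barriers, Bull. Sci. Math. 158
(2020).

\bibitem{LS} M. Lifshits and E. Setterqvist, Energy of taut strings accompanying
Wiener process, Stochastic Process. Appl. 125 (2015), 401--427.

\bibitem{MW} J. Ma and Y. Wang, On variant reflected backward SDEs, with
applications, J. Appl. Math. Stoch. Anal. 2009, Article ID 854768.

\bibitem{PZ} T. Pham and J. Zhang, Some norm estimates for semimartingales,
Electron. J. Probab. 18 (2013).

\bibitem{RY} D. Revuz and M. Yor, Continuous Martingales and Brownian Motion, 3rd
ed., Springer, Berlin, 1999.

\bibitem{TW} J. Thomas and T. Worrall, Self-enforcing wage contracts, Rev. Econom.
Stud. 55 (1988).

\end{thebibliography}
\end{document}
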